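# Full abstraction for must-termination and fair testing in Idealized Concurrent Algol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghica and Murawski's game model of higher-order shared-memory concurrency is fully abstract for may-termination, so it ignores possible deadlock and divergence. We give fully abstract semantics for the same language, at all types, for four stronger observations: must-termination, fair termination, fair must-testing and fair output behaviour. All four rest on the *stopping plays* of a term and on one definability lemma. Fair must-testing turns out to observe exactly the closure of the stopping plays in the Gandy–Harrington topology.

## 1. Introduction

Idealized Concurrent Algol (ICA) combines higher-order procedures, recursion, local variables, semaphores and parallel composition. Its standard model [9] identifies `skip` with a command that may either skip or loop. We solve the problem of finding a fully abstract semantics for what ICA programs *must* do.

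**Best previous results.**

- *May-termination.* Full abstraction is due to Ghica and Murawski [9]. Murawski [14] treats the language without semaphores, and Castellan and Clairambault [4] give a causal model. Quémerais, Jaber, Sakayori and Sangiorgi [15] treat a call-by-value relative, again for may-termination, with completeness for a fragment.
- *Must-termination without concurrency.* Full abstraction is known for finite nondeterminism (Harmer and McCusker [12]) and countable nondeterminism (Gowers and Laird [11]).
- *Non-angelic concurrent games.* Castellan, Clairambault, Hayman and Winskel [5] prove adequacy for must-convergence in an affine language.
- *Fairness.* Brookes proves full abstraction without procedures [2]. His fair model with procedures [3] has no full abstraction theorem at higher types.
- *Abstract tests.* Must-testing is characterised for I/O automata by Segala [17] and van Glabbeek [10], and for linear concurrent strategies by Castellan, Clairambault and Winskel [6]. Their tests need not be programs. This matters: Darondeau [7] showed that CCS tests cannot separate all processes with different infinite traces.

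**What is new.** The Main Theorem (§3) characterises four contextual preorders for the whole of ICA. To my knowledge, no full abstraction theorem was known for any of them.

**The idea.** We take two things from [6]. A strategy should record all the places, finite or infinite, where it can stop. A test can then single out one stopping behaviour by succeeding whenever that behaviour is not followed. The main work is to realise such tests as finite programs. These programs must handle unboundedly many simultaneous higher-order calls without higher-order store and, for must-termination, without busy waiting.

**Scope.** The semantics is presented through traces, as in [13, 15], rather than as a category. Fair scheduling includes strong fairness for semaphores. Weakly fair semaphores are not covered.

## 2. The language

We follow the presentation in [4], coding booleans as numbers. Ground, base and general types are

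G ::= com | nat,  B ::= G | var | sem,  A ::= B | A → A.

Terms are call-by-name simply typed λ-terms with:

- recursion Y M, the *values* skip and n, and succ, pred and ifz;
- M;N, M‖N, !M, M := N, grab M and release M;
- the blocks newvar x in M and newsem x in M;
- the constructors mkvar M N and mksem M N.

Conditionals, sequences and blocks have ground type, and ‖ combines commands.

A *selector* π turns a term of base type into one of ground type. The selectors are [ ] for ground types, ![ ] and [ ] := n for var, and grab [ ] and release [ ] for sem. Evaluation contexts are

E ::= [ ] | E N | succ E | pred E | ifz E N N′ | E;N | E‖N | N‖E | N := E | π(E).

The reductions are β, Y M → M(Y M), arithmetic and ifz on numerals, skip;N → N, and skip‖skip → skip, together with the following.

- A block allocates a fresh location, initially 0 or free.
- A selector applied to a location acts on the store.
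- A selector applied to mkvar or mksem runs the corresponding component. For example, (mkvar M N) := n → M n.

A redex in evaluation position is *active*. Active redexes are disjoint, and each stays active until it is contracted. The redex grab ℓ is *enabled* only when ℓ is free, and release ℓ only when ℓ is taken. All other active redexes are enabled.

A run is *fair* if every active redex that is enabled infinitely often is contracted. Here a finite run counts as staying in its last state forever, so it is fair iff it is maximal. A run *terminates* if it ends in skip.

Contexts C produce closed commands. Unlike the terms being compared, they may mention one global variable `out`. The *behaviour* of a run is the sequence of values written to `out`, together with whether the run terminates. For Γ ⊢ M, N : A we define four preorders.

| Preorder | Condition, for every C |
|---|---|
| N ⊑_must M | If all maximal runs of C[N] terminate, so do those of C[M]. |
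| N ⊑_fair M | If all fair runs of C[N] terminate, so do those of C[M]. |
| N ⊑_test M | If all fair runs of C[N] write to `out`, so do those of C[M]. |
| N ⊑_obs M | Every behaviour of a fair run of C[M] is that of a fair run of C[N]. |

The first two are the ordinary termination preorders, since `out` could be declared locally. The third is must-testing [8] under fairness.

## 3. The semantics

### Plays

A *play* on A is a finite or infinite sequence of moves by two players, P (the term) and O (the context). Initially P owns a single name z : A. There are two kinds of move.

- A *question* ⟨c, y, π, x₁…x_k⟩ is asked on a name y : A₁→…→A_k→B owned by the other player. Here π is a selector for B and c is a fresh *ticket*. The question introduces fresh names xᵢ : Aᵢ, owned by the asker.
- An *answer* ⟨c, v⟩ gives a value of the appropriate type to a pending question c of the other player.

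Plays obey the two rules of [9].

- **Fork.** A name introduced by c may be used only while c is pending.
- **Wait.** A question c may be answered only when no question on its names is pending.

Plays are taken up to renaming. Canonically, the m-th move, if it is a question, has ticket m and introduces the names (m,1), (m,2), …, and z is (0,1). A move is *legal* after t if it extends t to a play. A play is *complete* if it is finite and has no pending question. P has no legal move after a complete play.

### Components

A *component* has a store, a map γ from the names it owns to terms, and finitely many ground-type *threads* indexed by tickets. Its terms may contain the other player's names. Threads may also contain placeholders ⟨c⟩ in evaluation position. The steps are as follows.

1. **Contraction.** Contract an enabled active redex in a thread.
2. **Output a question.** Replace a *call* π(y N₁…N_k) in evaluation position by ⟨c⟩, set γ(xᵢ) = Nᵢ, and emit ⟨c, y, π, x̄⟩.
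3. **Output an answer.** Delete a thread c that is a value v, and emit ⟨c, v⟩.
4. **Input a question** ⟨c, y, π, x̄⟩. Add the thread π(γ(y) x̄) with index c.
5. **Input an answer** ⟨c, v⟩. Replace ⟨c⟩ by v.

Exactly the legal inputs are accepted. The *trace* of a run is its sequence of moves.

A closed term M : A gives a P-component with γ(z) = M and no threads. A *tester* is a term z : A ⊢ K : com, which may use `out`. It gives an O-component with the single *main thread* K, which is never deleted. The tester terminates when its main thread is skip.

Call active redexes and possible outputs *actions*. Outputs count as always enabled. Actions occupy disjoint positions and contain no placeholders. This gives:

> **(∗)** An action persists until it is taken. A move commutes with every other step available at the same time. Outputs create no new actions.

A component's run is *fair* if every action that is enabled infinitely often is taken. There is no obligation on inputs.

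### Denotations

For closed M, define:

- T(M), the traces of finite runs;
- Div(M), the finite traces of infinite runs;
- S(M), the traces of fair runs, called *stopping plays*;
- Q(M), the traces of finite fair runs.

An open term is given the sets of its λ-closure.

**Winning positions.** Let W(M) be the least set of finite plays that contains every t ∉ T(M), and that contains t whenever all of the following hold:

- (W1) t ∉ Div(M).
- (W2) tp ∈ W(M) for every legal P-move p.
- (W3) t ∉ Q(M), or t is complete, or to ∈ W(M) for some legal O-move o.

The *rank* of t is the stage at which it enters this inductive definition. Let D(M) be the set of finite plays that have a prefix outside W(M).

**Closure.** Code a play s as ŝ ∈ ℕ^ℕ, padding finite plays with a blank. A set X of plays is (lightface) Σ¹₁ if, for some decidable R,

s ∈ X ⇔ ∃y ∈ ℕ^ℕ ∀n. R(ŝ₀…ŝₙ, y₀…yₙ).

Let cl S be the set of plays s such that every Σ¹₁ set containing s meets S. This is closure in the Gandy–Harrington topology.

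Fairness, termination and having a given trace are arithmetical properties of runs. Hence S(M) is Σ¹₁. So is the set of traces of a tester's fair runs that do not terminate, and likewise of those that never write to `out`.

**Controllers.** A *controller* is an algorithm with private state that works in *rounds* on a finite play called the *log*. In each round it reads the log and performs a terminating computation. The computation may guess one natural number (hence any finite tuple) and may write to `out`. The controller then chooses one of:

- *play* a legal O-move, which is appended to the log;
- *pass*;
- *sleep*;
- *stop*, which is allowed only if the log is complete.

Between rounds, legal P-moves may *arrive* and be appended to the log.

A *partial execution from t* is a sequence of rounds and arrivals starting with log t, in which nothing follows a stop and no round immediately follows a sleep. It is an *execution* if it stops, ends with a sleep, or has infinitely many rounds. Its log is the limit of the successive logs. Unless stated otherwise, t is empty.

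A controller *rescues S at t* if each of its executions from t whose log lies in S stops. A play s is *safe for S* if there is a recursively enumerable set Z of pairs (t,e) such that:

- e codes a controller rescuing S at t, for every (t,e) ∈ Z;
- every finite prefix of s is the first component of a pair in Z.

Let doom S be the set of plays that are not safe for S, and put

F(M) = cl S(M) ∪ doom S(M).

This depends only on the set S(M).

> **Main Theorem.** For all terms Γ ⊢ M, N : A:
>
> 1. N ⊑_must M iff D(M) ⊆ D(N) and Q(M) ∪ D(M) ⊆ Q(N) ∪ D(N).
> 2. N ⊑_fair M iff F(M) ⊆ F(N).
> 3. N ⊑_test M iff cl S(M) ⊆ cl S(N).
> 4. N ⊑_obs M iff S(M) ⊆ S(N).

Contextual preorders are precongruences, so it follows that all four denotations are compositional.

## 4. Composition

**Lemma 1.** Every output of a component is legal. If a tester terminates, its trace is complete.

*Proof.* Arrange the questions in a tree with an extra root. The parent of an output question is the thread that issued it, the main thread counting as the root. The parent of an input question is the question that introduced the name it uses, or the root if that name is z. Two invariants hold.

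(a) *The parent of a pending question is pending or is the root.* For input questions, this follows from Fork and Wait for inputs. For output questions, it holds because a thread containing a placeholder is not a value.

(b) *Consider a received name other than z that occurs in thread c, or in γ(x) for some x introduced by c. That name was introduced by c or by an ancestor of c.* Each of the five steps preserves this.

Together these give Fork for outputs. They also show that a pending question on a name introduced by an input question c forces c to have a pending child. In that case thread c is not a value, which gives Wait.

If the main thread is skip, the root has no pending child. By (a), no question is pending. ∎

Next consider a transition system whose steps are contractions of active redexes and *administrative* steps. Suppose it has a *read-back* map to program configurations satisfying the following.

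- (A1) Administrative steps preserve the read-back, and there is no infinite sequence of them.
- (A2) The active redexes of a state are distinct active redexes of its read-back, with the same enabledness and effect. If no administrative step is available, they are all the active redexes of the read-back, and the state has terminated iff its read-back has.
- (A3) Active redexes and available administrative steps persist until taken. An administrative step commutes with every other available step.

Fairness in such a system also requires every available administrative step to be taken.

**Lemma 2.** Read-back maps fair runs onto fair runs and maximal runs onto maximal runs, preserving their behaviours. It maps infinite runs to infinite runs.

*Proof.* To lift a program run, exhaust the administrative steps before each contraction and at the end. By (A1) and (A2) this is possible, and it preserves fairness and maximality.

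Conversely, infinite runs read back to infinite runs by (A1), and finite maximal runs read back to maximal runs by (A2).

Now take a fair run. Let r be a redex that is active in the read-back of some state X and is never contracted. Some finite sequence w of administrative steps from X exposes r as an active redex of the system.

By (A3), each later step of the run either is a step of w, which can be moved to the front of w and deleted, or commutes with all of w. So the remainder of w can always be executed, and it exposes r. By fairness its first step is eventually taken. Hence w is eventually exhausted and r becomes active in the system. By fairness again, r is enabled only finitely often. ∎

A *joint run* of K and M runs the two components together, synchronising each output with the matching input. By Lemma 1, no output is refused. A joint run is fair iff both its projections are fair. Any two component runs with the same trace can be merged into a joint run, by interleaving their contractions.

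**Proposition 3.** The conclusions of Lemma 2 hold between the joint runs of K and M and the runs of K[M/z].

*Proof.* Take the moves as administrative steps. To read back a state, unite the two stores and start from the main thread. Recursively replace each placeholder ⟨c⟩ by the other component's thread c, and each name y by γ(y). This is well founded: thread c contains only placeholders younger than c, while γ(y) contains no placeholders and only names older than y.

Moves preserve the read-back, and (A3) follows from (∗).

For the rest of (A1), define a weight h. Put h(y) = 1 + h(γ(y)) for names and h(M N) = h(M) for applications. For every other constructor, h is the sum over immediate subterms, so all other leaves weigh 0. A question replaces a call of weight h(y) by a thread of weight h(y) − 1. It therefore lowers the total weight of the threads. An answer keeps that total and lowers the number of threads. So every sequence of moves is finite.

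For (A2), read-back commutes with contraction and puts each thread in evaluation position. This gives the first claim.

Suppose no move is available. Then no name is in evaluation position, since such a name would head a call. Also no thread, except possibly the main one, is a value. By induction from the youngest ticket, no placeholder reads back to a value.

Redexes and evaluation contexts inspect only the outermost constructors of subterms in evaluation position. At ground type they only look for values. So read-back creates no further active redex, and it yields skip only if the main thread is skip. ∎

**Open terms.** Let M° = λx̄.M be the closure of M over Γ. Given a context C, put K = C[z x̄], so that K[M°/z] = C[M° x̄].

Mark the abstractions λx̄. They remain fully applied under reduction. Regard contraction of an active marked redex as administrative, and read back by contracting all marked redexes. Then:

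- (A1) follows from confluence and strong normalisation of these simply typed β-steps.
- (A2) holds because read-back commutes with substitution and, when no marked redex is active, changes no constructor in evaluation position.
- (A3) holds because active redexes are disjoint.

By Lemma 2, C[M] and K[M°/z] agree on all four observations. Conversely, each tester K gives a context K[(λx̄.[ ])/z]. **From now on M and N are closed, and contexts are testers.**

## 5. Every controller is a program

**Lemma 4.** For every type A and controller κ there is a tester K_κ with these properties.

(a) For each execution of κ, the tester has a fair run whose trace is the log. This run writes the same values to `out`, terminates iff κ stops, and is finite if the execution is finite.

(b) Each joint run of K_κ and a term M determines a partial execution of κ. It also determines a run of M, with the same contractions, whose trace is the log. If the joint run is fair, these are an execution and a fair run. In that case the values written to `out` agree, and the joint run terminates iff κ stops.

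(c) Suppose κ never guesses or passes. Then a joint run is finite if its log is finite and M makes finitely many contractions.

### Construction

Finite data are coded as numbers, and `let` evaluates a ground term into a fresh variable. A guess is implemented by

```
newvar b, n in ((b := 1) ‖ while !b = 0 do n := succ !n); !n
```

This can return any number, and it terminates under fair scheduling.

The tester declares variables L (the log), `msg`, `asleep` and the state of κ. It declares a free semaphore `lock`. It also declares semaphores `go1`, `go2`, `ack` and `wake`, which it grabs at once. It then runs `Ctrl ‖ Serve(0, z)`, defined below. Results are converted between nat and com as needed.

```
report(p) = grab lock; append p to L, at position m;
            if asleep then (asleep := false; release wake);
            release lock; return m

send(o)   = let w = 1 + number of pending P-questions in L;
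            append o to L, at position m;  msg := (m,o);
            repeat w times (release go1; grab ack);
            repeat w times (release go2; grab ack)

receive   = grab go1; let u = !msg; release ack;
            grab go2; release ack; return u

Ctrl      = grab lock; compute one round of κ; then, on
              play o: send(o); release lock; Ctrl
              pass:   release lock; Ctrl
              sleep:  asleep := true; release lock; grab wake; Ctrl
              stop:   send an answer to ticket 0, without logging it;
                      release lock
```

For A = A₁→…→A_k→B, define the following by induction on types.

```
Call_A(m, π, x) =
    let v = π(x Stub_A1(m,1) … Stub_Ak(m,k));
    report(answer v to m)

Stub_A(y) = λx1…xk. the term of type B that, under selector π, runs
    let c = report(question π on y);  Serve(c, x1…xk)

Serve(c, x1…xk) =
    let (m,o) = receive;
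    if o answers c with v then return v
    else if o is a question π on (c,i) then
        newvar r in ((Call_Ai(m, π, xi) ‖ r := Serve(c, x1…xk)); !r)
    else Serve(c, x1…xk)
```

For B = var or sem, the stub is built with mkvar or mksem. Choosing i and π is a finite case distinction, with any assigned numeral passed as data. No procedure is ever stored: each received name stays in the scope of its own *server*, an instance of Serve.

### Proof of Lemma 4

We reason along a run, assuming inductively that the log so far is a play. Step 3 maintains this assumption.

**Step 1: broadcasts.** Each logged P-question c starts one server, which receives messages until it gets the answer to c. Together with the root server, these are the w servers counted in `send`. Each reaches `receive` without needing the lock or any move of M.

In the first loop of `send`, each release lets one server copy the message. That server then waits at `go2`, so it cannot be served twice. The second loop likewise releases each server once. Thus every server receives each message exactly once, and every release finds its semaphore taken.

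**Step 2: the log and the trace.** Each P-move that is played starts exactly one report. The report records the correct pointer: a question on the name exported for Stub(m,i) is logged as a question on (m,i). Each O-move that is played has already been logged, and each logged O-move is played at most once. We identify logged moves with the corresponding played moves.

In a fair run, every critical section ends, by Step 1. So the lock is free infinitely often, and every `grab lock` succeeds. Hence every P-move is logged, and the rounds and reports form an execution.

Each logged O-question is played by the Call it starts. When an answer to c is logged, Wait says that every Call started by server c has already logged its own answer. These Calls therefore finish, the stub returns, and the answer to c is played.

The same argument at the root shows that K_κ terminates after a stop. Without a stop, Ctrl never returns.

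**Step 3: retiming.** We now build the run of M required in (b). This is an infinitary form of the saturation property of [9].

At each moment let Y be the actual state of M. Let ō list the O-moves logged but not yet played, and let p̄ list the P-moves played but not yet logged. We maintain a *shadow run* of M whose trace is the log and whose state Y′ satisfies

Y′·p̄ = Y·ō,

where the dot means performing the listed moves.

By (∗), every action of Y is an action of Y·ō, and hence of Y′. Each member of p̄ is also an action of Y′. The two stores are equal. There are five cases.

- *M contracts a redex.* The shadow contracts it too.
- *M plays p.* Add p to p̄.
- *p is logged.* The shadow outputs p, which is legal by Lemma 1. Remove p from p̄.
- *o is logged.* It is legal in the log, so the shadow inputs it. Add o to ō.
- *o is played.* Remove o from ō.

Each case preserves the equation, by the commutations in (∗).

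Suppose the joint run is fair. By Step 2, every entry eventually leaves its list. Consider an action that the shadow acquires and never takes. It is never in p̄, so it is an action of Y·ō. Once the current entries of ō have been played, it is an action of Y. The actual run never takes it either, so it is a redex that is enabled only finitely often. The shadow run is therefore fair. This proves (b).

**Step 4: parts (a) and (c).** For (a), treat the events of the execution one at a time. For an arrival, input the move. For a round, let Ctrl take the lock and make the required guess. In both cases run all threads until nothing is enabled, except possibly Ctrl's next `grab lock`.

By Steps 1 and 2 this takes finitely many steps, after which the trace equals the log. The only action ever postponed is Ctrl's `grab lock`, and the definition of an execution ensures that it is eventually taken. So the run is fair.

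For (c), every round plays a move, stops, or sleeps until an arrival. So there are finitely many rounds and finitely many O-moves. Each contraction or input of M creates finitely many actions, and outputs create none. So there are finitely many P-moves. Finally, the code above takes finitely many steps per round and per P-move. ∎

Proposition 3 and Lemma 4 give:

**Corollary 5.** The behaviours of the fair runs of K_κ[M/z] are exactly those of the executions of κ whose logs lie in S(M), with stopping read as termination.

## 6. The fair observations

### Proof of part 4

By Proposition 3, the fair behaviours of K[M/z] are those of the fair runs of K with trace in S(M). So S(M) ⊆ S(N) implies N ⊑_obs M.

For the converse, let κ write the current log to `out` in each round. It then guesses whether to pass or which legal O-move to play. Every play is the log of an execution of κ, and the values written determine that log. By Corollary 5, N ⊑_obs M implies S(M) ⊆ S(N). ∎

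### Checking membership in a Σ¹₁ set

Let X be a Σ¹₁ set of plays, given by R. In round n = 0, 1, …, the *X-checker* guesses xₙ and yₙ. If the log has length n and xₙ codes a legal O-move, it plays that move. Otherwise it passes. Let t be the resulting log. The round is *good* if x₀…xₙ is an initial segment of the padded code of t and R(x₀…xₙ, y₀…yₙ) holds.

**Lemma 6.** X is the set of logs of those executions in which every round is good.

*Proof.* Suppose every round is good and the log is s. From round i onward, entry i of the padded log is xᵢ. So ŝ = x, and y witnesses that s ∈ X.

Conversely, let s ∈ X have witness y. Guess ŝ and y. Whenever ŝₙ codes a P-move, let that move arrive just before round n. Then every round is good and the log is s. ∎

### Proof of part 3

By definition, a Σ¹₁ set misses S iff it misses cl S.

Given K, let X be the Σ¹₁ set of traces of its fair runs that never write to `out`. By Proposition 3, all fair runs of K[N/z] write to `out` iff X misses S(N). Hence cl S(M) ⊆ cl S(N) implies N ⊑_test M.

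Conversely, suppose cl S(M) ⊄ cl S(N). Then some Σ¹₁ set X meets S(M) and misses S(N). Let κ be the X-checker, modified to write to `out` in every round that is not good. By Lemma 6 and Corollary 5, every fair run of K_κ[N/z] writes to `out`, and some fair run of K_κ[M/z] does not. ∎

### Proof of part 2

Let Fail(K) be the set of traces of the fair, non-terminating runs of K. By Proposition 3, all fair runs of K[N/z] terminate iff Fail(K) misses S(N). In that case we say that N *passes* K.

**Claim.** s ∉ F(N) iff s ∈ Fail(K) for some K that N passes.

*If.* Fail(K) is Σ¹₁ and misses S(N), so s ∉ cl S(N).

For each finite run r of K, let e_r be the controller that simulates K from the end of r. In each round it first inputs the newly arrived P-moves. It stops if the main thread is skip, which Lemma 1 permits. Otherwise it takes the oldest enabled action, if there is one, breaking ties in a fixed way. It plays that action if it is an output, and passes otherwise.

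Only finitely many actions take precedence over a given one, so this schedule is fair. A non-stopping execution of e_r from the trace of r therefore has its log in Fail(K), and hence outside S(N). So e_r rescues S(N) at the trace of r.

The pairs (trace of r, e_r) form a recursively enumerable set that covers all finite prefixes of s. Thus s is safe for S(N).

*Only if.* Take a Σ¹₁ set X that contains s and misses S(N). Take a set Z witnessing that s is safe. Let κ run the X-checker while holding a pair (t,e) ∈ Z, where t is the log at the end of the previous round. Initially it holds a fixed pair (ε,e₀).

In each round κ also guesses a pair (t′,e′), by its index in an enumeration of Z. Before acting, it tests whether the checker's round would be good and would produce the log t′.

- If so, κ performs that round and holds (t′,e′).
- If not, κ performs the first round of e instead, and behaves as e from then on.

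An execution that never switches has its log in X, and hence outside S(N). If an execution switches, its part after the last accepted round is an execution of e from t. It therefore stops if its log lies in S(N). By Corollary 5, N passes K_κ.

Since Z covers the prefixes of s, suitable guesses give an execution with log s that never switches. It never stops, so s ∈ Fail(K_κ) by Lemma 4(a). This proves the claim.

If N ⊑_fair M, the claim gives F(M) ⊆ F(N). Conversely, suppose F(M) ⊆ F(N) and N passes K. By the claim, Fail(K) misses F(N), which contains S(M). So M passes K. ∎

## 7. Must-termination

Say that a program *must terminate* if all its maximal runs terminate.

**Lemma 7.** Suppose K[N/z] must terminate. Then:

1. K has no infinite run all of whose finite prefixes have traces in T(N).
2. Every finite trace of K lies in W(N). Consequently none lies in D(N).

*Proof.* (1) Such a run would give arbitrarily long joint runs of K and N. With fresh names chosen canonically, the joint system is finitely branching. König's lemma then gives an infinite joint run, contradicting Proposition 3.

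(2) Traces outside T(N) are in W(N) by definition. For finite runs r of K with trace t ∈ T(N), part (1) allows well-founded induction. So assume that the traces of all one-step extensions of r lie in W(N).

If K can contract a redex after r, then t ∈ W(N) at once. Otherwise we check the three conditions.

- (W1) holds because there is no infinite joint run.
- (W2) holds because K accepts every legal P-move.
- (W3) holds if K can output a move or if t ∉ Q(N). In the remaining case, r merges with a finite fair run of N to give a maximal joint run. That run terminates, so t is complete by Lemma 1.

The last assertion follows because the traces of K are closed under prefixes. ∎

### Proof of part 1: soundness

Assume the two inclusions, and suppose K[N/z] must terminate. By Lemma 7, no finite trace of K is in D(N), so none is in D(M). It follows that:

> (†) Every trace of K that lies in Q(M) lies in Q(N).

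We show next that every common finite trace t of K and M is in T(N). Take a finite run of M with trace t, and extend it maximally by contractions and outputs. Since t ∈ W(M), each output lowers the rank, so the final trace t′ is finite and lies in W(M). By (W1) the extended run is finite, so t′ ∈ Q(M). As K accepts legal inputs, t′ is also a trace of K. By (†), t′ ∈ Q(N), and hence t ∈ T(N).

Now take a maximal joint run of K and M. Its K-part is finite, by Lemma 7(1) and the previous paragraph. Its trace t is therefore finite and lies in W(M) ∩ T(M). By (W1) its M-part is finite too.

Maximality gives t ∈ Q(M), so t ∈ Q(N) by (†). The same K-part thus belongs to a maximal joint run with N, and so it terminates. Hence K[M/z] must terminate.

### Proof of part 1: completeness

Assume N ⊑_must M, and fix a finite play s ∉ D(N). We build a tester that can follow s and that N must pass.

For u ∈ W(N), choose an action b(u) by the first applicable rule.

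1. If uo is a prefix of s for some O-move o, play o.
2. If u = s and s ∉ Q(N), sleep.
3. If u is complete, stop.
4. If some legal O-move o makes uo an element of W(N) of lower rank, play such an o.
5. Otherwise sleep.

If b(u) is sleep, then u ∉ Q(N). For rule 5 this follows from (W3) or from u ∉ T(N).

Let U be the set of plays in T(N) reachable from ε by P-moves and by the moves that b chooses. It is prefix-closed. It is contained in W(N), by (W2) and because all prefixes of s lie in W(N).

*The set U is finite.* Outside the prefixes of s, ranks decrease along each branch of U, so U has no infinite branch.

For u ∈ U, consider the runs of N whose traces are prefixes of u. They form a finitely branching tree. This tree has no infinite branch, because no prefix of u is in Div(N). It is therefore finite, so only finitely many P-moves extend u within T(N). Thus U is finitely branching, and König's lemma shows that it is finite.

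Let κ act as b on U and on the prefixes of s, and sleep elsewhere. This is a finite table, so it is a controller. It never guesses or passes.

*The program K_κ[N/z] must terminate.* Take a maximal joint run. By Lemma 4(b) its successive logs lie in T(N), and hence in U. So it has a final log u ∈ U. Since u ∉ Div(N), the term N makes finitely many contractions. By Lemma 4(c) the joint run is finite, and hence fair.

Lemma 4(b) now gives u ∈ Q(N), and says that κ either stops or ends by sleeping at u. The second case is impossible, so the run terminates.

By assumption, K_κ[M/z] must terminate as well.

By rule 1, κ has a partial execution with log s that never sleeps. Extending it to an execution and applying Lemma 4(a) shows that s is a trace of K_κ. So s ∉ D(M), by Lemma 7 applied to M. This proves D(M) ⊆ D(N).

Suppose also that s ∉ Q(N). Then κ has a finite execution with log s that ends with a sleep. By Lemma 4(a), K_κ has a finite, fair, non-terminating run with trace s. If s were in Q(M), this would give a maximal joint run with M that does not terminate. So s ∉ Q(M), which proves the second inclusion. ∎

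This completes the proof of the Main Theorem.

## 8. The four preorders are distinct

Let Ω be a looping command, and let ⊕ be binary choice, implemented by a race.

The command `newvar x in (x := 1 ‖ while !x = 0 do skip)` has the same stopping plays as skip. So the three fair observations identify the two commands. Must-termination separates them.

For both Ω and Ω ⊕ skip, the initial question is a divergent trace. No controller rescues either term at that question, since it may never be answered. So the two termination preorders identify these commands. The other two preorders separate them: only Ω ⊕ skip has a stopping play in which the question is answered, and cl adds no finite play.

It remains to separate ⊑_test from ⊑_obs. If the complement of S(N) is also Σ¹₁, then cl S(N) = S(N). Fair must-testing is then plain inclusion of stopping plays, as in [6]. In general the closure cannot be dropped. This is the ICA counterpart of Darondeau's phenomenon [7], whose exact extent is given by part 3.

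**Proposition 8.** There are closed M, N : var → com with S(N) ≠ S(M) and cl S(N) = cl S(M).

*Proof.* Let H be the set of x ∈ ℕ^ℕ such that every x-computable ordinal is computable. We use these standard facts [16]:

- H is Σ¹₁ and is a proper subset of ℕ^ℕ.
- H contains the computable sequences and is closed downward under Turing reducibility.
- H meets every nonempty Σ¹₁ subset of ℕ^ℕ (Gandy's basis theorem).

For decidable R, let P_R be the procedure that takes v : var, starts with empty local lists x and y, and repeats:

```
guess a, b, d;  append a to x and b to y;
if d = 0 and R(x,y) then v := a else Ω
```

Let M be P_R with R always true, and let N be P_R for an R that defines H.

Different invocations share no state. Every finite sequence extends to a member of H, and an invocation can fall silent after any write. Hence S(N) consists of those s ∈ S(M) in which every infinite sequence written by a single invocation belongs to H. This is a proper subset of S(M).

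Suppose a Σ¹₁ set X meets S(M). Then X ∩ S(M) is a nonempty Σ¹₁ set, so it contains some s with ŝ ∈ H. Every infinite sequence written by an invocation in s is computable from ŝ, and so belongs to H. Thus s ∈ S(N). Every Σ¹₁ set that meets S(M) therefore meets S(N), and the two closures agree. ∎
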